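\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{E}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of Song's characterization of processes with stationary and independent increments under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Song's theorem that $\int_0^th_sds$ or $\int_0^th_sd\qv{B}_s$ can have stationary and independent increments under $G$-expectation only if $h$ is constant. The proof uses only the basic rules of the $G$-calculus and applies to every $h\in M^1_G(0,T)$. As applications, we recover the martingale characterization of $G$-Brownian motion and the decomposition of generalized $G$-Brownian motion.
\end{abstract}

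{\bf MSC-classification}: 60G10, 60G48, 60G51, 60G65

\section{Introduction}

Peng's $G$-expectation ([P07], [P10]) describes a Brownian motion $\{B_t\}$ whose volatility is only known to lie in an interval $[\us,\os]$. On a probability space, a continuous process of finite variation with stationary and independent increments is a deterministic drift. Under $G$-expectation with $\us<\os$, the quadratic variation $\{\qv{B}_t\}$ has all these properties and is random. Can further examples be produced by integration?

The main result of [Song13] (Theorem 3.6 there, with its easier companion Theorem 3.2) gives a negative answer for integrals against $ds$ or $d\qv{B}_s$. We prove it in the following form.

\medskip
\textit{Let $h\in M^1_G(0,T)$. If $\int_0^th_sds$ or $\int_0^th_sd\qv{B}_s$ has stationary and independent increments w.r.t.\ the filtration, then $h$ is constant.}
\medskip

For the second integral, [Song13] assumes $h\geq0$, $h\in M^\beta_G(0,T)$ for some $\beta>1$, and $\us>0$. We need none of these restrictions.

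We know of two earlier proofs. The one in [Song13] writes conditional $G$-expectations as essential suprema over probability measures ([STZ11]). It then bisects the volatility interval repeatedly by means of oscillating controls, and concludes with the $G$-martingale decomposition theorem. The second one, in [Song19, Remark 3.12], derives the result from the following theorem: a non-increasing $G$-martingale of the form $\int_0^t\eta_sds$, $\eta\in M^1_G(0,T)$, vanishes. That derivation is short, but the theorem rests on a density lemma for feedback controls ([Song12]), an approximation theorem for non-increasing $G$-martingales ([Song11b]), a recursive construction of volatilities with prescribed integrated variance, and a weak convergence argument. The recent extension [Song26] uses the same ingredients.

We pass through the same intermediate statements as [Song19], and we borrow from that paper the idea of sampling a time integral on a periodic set $J$ of small measure. Our contribution is to replace the four ingredients just listed by one observation. If the increments of $B$ on $J$ are deleted from a cylinder random variable, the variable changes little, and its conditional expectation stays constant on each interval of $J$. As a result, the proof involves no probability measures, no controls, and no representation or decomposition theorem.

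The applications in [Song13] then follow quickly. Only for these do we quote the representation theorems for $G$-martingales, as [Song13] does.

1. A symmetric $G$-martingale $\{M_t\}$ is a $G$-Brownian motion exactly when $\qv{M}$ has stationary and independent increments, and exactly when $\qv{M}=c\qv{B}$.

2. A generalized $G$-Brownian motion with zero mean splits into a $G$-Brownian motion and a non-increasing $G$-martingale with stationary and independent increments.

Section 2 fixes the notation and lists the rules we use. Section 3 proves the main theorem. Section 4 contains the applications.

\section{Preliminary}

Fix $T>0$ and $0\leq\us\leq\os$ with $\os>0$, and put $G(x)=\frac12(\os^2x^+-\us^2x^-)$. Let $\{B_t\}$ be the coordinate process on $\Omega_T=C_0([0,T];R)$. Items 2.1--2.3 belong to the basic construction of the $G$-calculus; see [P10, Chapter III].

\medskip
\noindent{\bf Definition 2.1} The $G$-expectation $\E$ is the sublinear expectation under which each increment $B_t-B_s$ is independent of the past and $G$-normally distributed with variance interval $[\us^2(t-s),\os^2(t-s)]$. Let $0=t_0<\cdots<t_N=T$ and $\Delta_i=B_{t_i}-B_{t_{i-1}}$. For a function $\psi$ whose local Lipschitz constant grows at most polynomially, the conditional $G$-expectation is given by
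\begin{equation}\label{cyl}
\E_{t_i}[\psi(\Delta_1,\dots,\Delta_N)]
=\E[\psi(x,\Delta_{i+1},\dots,\Delta_N)]\big|_{x=(\Delta_1,\dots,\Delta_i)}.
\end{equation}
We write $C_{b,Lip}$ for the bounded Lipschitz functions, and $L_{ip}(\Omega_t)$ for the variables $\varphi(B_{s_1},\dots,B_{s_m})$ with $s_j\leq t$ and $\varphi\in C_{b,Lip}$. The completion of $L_{ip}(\Omega_t)$ under $[\E(|\xi|^p)]^{1/p}$ is $L^p_G(\Omega_t)$. We set $\|\xi\|=\E(|\xi|)$. $\Box$

\medskip
\noindent{\bf Definition 2.2} A step process is a process $\sum_{i=1}^N\zeta_i1_{]t_{i-1},t_i]}$ with $\zeta_i\in L_{ip}(\Omega_{t_{i-1}})$. The space $M^p_G(0,T)$ is the completion of the step processes under $\|\eta\|_{M^p_G}=[\E(\int_0^T|\eta_s|^pds)]^{1/p}$. We write $\eta\equiv c$ if $\|\eta-c\|_{M^1_G}=0$. $\Box$

\medskip
Both $L^1_G(\Omega_t)$ and $M^1_G(0,T)$ are stable under Lipschitz functions. Relations between random variables are understood in $L^1_G(\Omega_T)$, that is, quasi-surely.

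\medskip
\noindent{\bf Proposition 2.3} The maps $\E_t$ extend to maps $L^1_G(\Omega_T)\to L^1_G(\Omega_t)$, with $\E_0=\E$. For $s\leq t$ the following hold.

(a) $\E_t$ is monotone and sublinear, and $\E_s\E_t=\E_s$. Hence $|\E_t(\xi)-\E_t(\xi')|\leq\E_t(|\xi-\xi'|)$, and $\E_t$ is continuous for $\|\cdot\|$.

(b) For $\zeta\in L^1_G(\Omega_t)$ we have $\E_t(\xi+\zeta)=\E_t(\xi)+\zeta$. If $\zeta$ is also bounded and non-negative, then $\E_t(\zeta\xi)=\zeta\E_t(\xi)$.

(c) $\E[(\int_0^t\eta_rdB_r)^2]\leq\os^2\E(\int_0^t\eta_r^2dr)$ for $\eta\in M^2_G(0,T)$.

(d) $|\int_s^t\eta_rd\qv{B}_r|\leq\os^2\int_s^t|\eta_r|dr$ for $\eta\in M^1_G(0,T)$, and both integrals belong to $L^1_G(\Omega_t)$.

(e) $\E_s[\zeta(\qv{B}_t-\qv{B}_s)]=2G(\zeta)(t-s)$ for $\zeta\in L_{ip}(\Omega_s)$. $\Box$

\medskip
Let $t_0<\cdots<t_N$ and $D_i\in L^1_G(\Omega_{t_i})$. Conditioning successively at $t_{N-1},\dots,t_0$ and using (a) and (b), we see that
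\begin{equation}\label{sum}
\E_{t_{i-1}}(D_i)\geq0\ \textrm{ for }i=1,\dots,N
\quad\Longrightarrow\quad
\E_{t_0}\Big(\sum_{i=1}^ND_i\Big)\geq0.
\end{equation}

\noindent{\bf Definition 2.4} Let $X_t\in L^1_G(\Omega_t)$ for $t\in[0,T]$, with $X_0=0$.

i) $X$ has stationary increments if $\E[\varphi(X_t-X_s)]=\E[\varphi(X_{t-s})]$ for all $s\leq t$ and $\varphi\in C_{b,Lip}$.

ii) $X$ has independent increments w.r.t.\ the filtration if
$$\E[\psi(U,V)]=\E\big[\E[\psi(x,V)]_{x=U}\big],\qquad\psi\in C_{b,Lip},$$
whenever $U$ is a vector of successive increments of $B$ up to some time $s$, and $V$ is a vector of successive increments of $X$ after $s$. Below, independence of increments always has this meaning.

iii) $X$ is a $G$-martingale if $\E_s(X_t-X_s)=0$ for $s\leq t$. It is symmetric if $-X$ is a $G$-martingale too. $\Box$

\medskip
The next lemma restates i) and ii) in terms of conditional expectations. It corresponds to Remark 2.7 of [Song13]; we include a proof.

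\medskip
\noindent{\bf Lemma 2.5} Let $X_t\in L^1_G(\Omega_t)$ for $t\in[0,T]$, with $X_0=0$.

i) If $X$ has stationary and independent increments, then for every Lipschitz function $\varphi$,
\begin{equation}\label{sii}
\E_s[\varphi(X_t-X_s)]=\E[\varphi(X_{t-s})],\qquad s\leq t.
\end{equation}

ii) If $\E_s(X_t-X_s)=m(t-s)$ for a deterministic function $m$, and $\|X_t\|\to0$ as $t\downarrow0$, then $m$ is linear.

{\bf Proof.} i) By truncation we may take $\varphi$ bounded. Put $\xi=\varphi(X_t-X_s)-\E[\varphi(X_{t-s})]$ and $D=\E_s(\xi)$. Stationarity gives $\E(\xi)=0$. So (a), (b) and independence give
$$\E(\zeta D+\chi)=\E(\zeta\xi+\chi)=\E(\chi)\qquad\textrm{for }\zeta,\chi\in L_{ip}(\Omega_s),\ \zeta\geq0.$$
As $D$ is bounded, the outer terms remain equal for $\zeta,\chi\in L^1_G(\Omega_s)$, $\zeta\geq0$. The choice $(\zeta,\chi)=(D^+,0)$ gives $D\leq0$. The choice $(1,-D)$ then gives $\|D\|=\E(-D)=0$.

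ii) We have $m(t)=\E(X_t)=\E[X_s+\E_s(X_t-X_s)]=m(s)+m(t-s)$ and $m(0+)=0$. Thus $m$ is additive and continuous. $\Box$

\section{Characterization of processes with stationary and independent increments}

For $0<\us<\os$, the statement of our first lemma is Theorem 3.6 of [Song19]. We prove it by approximating $\int_0^Tf_rdr$ in two ways: by an integral over a small set $J$, and by a random variable that ignores the increments of $B$ on $J$.

\medskip
\noindent{\bf Lemma 3.1} Let $f\in M^1_G(0,T)$ be non-negative, and suppose that $\E_s(-\int_s^tf_rdr)\geq0$ for all $s<t$. Then $f\equiv0$.

{\bf Proof.} For $\lambda\in\,]0,1[$ and $n\geq1$, put
$$J=\bigcup_{k=0}^{n-1}\Big]\frac{kT}{n},\frac{(k+\lambda)T}{n}\Big],\qquad
F=\int_0^Tf_rdr,\qquad F^J=\frac1\lambda\int_Jf_rdr.$$

{\bf Step 1.} For fixed $\lambda$, we have $\|F-F^J\|\to0$ as $n\to\infty$.

The function $\lambda^{-1}1_J-1$ is bounded by $\lambda^{-1}$, and its integral over any subinterval of $[0,T]$ has modulus at most $T/n$. So for every step process $\eta$, with coefficients $\zeta_i$,
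$$\|F-F^J\|\leq\frac1\lambda\|f-\eta\|_{M^1_G}+\frac Tn\sum_i\|\zeta_i\|.$$
Let $n\to\infty$, and then $\eta\to f$.

{\bf Step 2.} We delete the increments on $J$.

Take $\xi=\varphi(B_{s_1},\dots,B_{s_m})\in L_{ip}(\Omega_T)$, and set
$$B^J_t=B_t-\int_0^t1_J(r)dB_r,\qquad\xi^J=\varphi(B^J_{s_1},\dots,B^J_{s_m}).$$
By (c), $\|B_t-B^J_t\|\leq\os\sqrt{\lambda T}$. Since $\varphi$ is Lipschitz,
\begin{equation}\label{close}
\|\xi-\xi^J\|\leq C_\xi\sqrt\lambda,
\end{equation}
where $C_\xi$ depends on neither $n$ nor $\lambda$. We claim that
\begin{equation}\label{key}
\E(\xi^J)\leq\E(\xi^J-F^J).
\end{equation}
Choose a partition $0=t_0<\cdots<t_N=T$ containing the $s_j$ and the endpoints of the intervals of $J$. Put
$$Y_i=\E_{t_i}(\xi^J),\qquad D_i=Y_i-Y_{i-1}-\frac1\lambda\int_{t_{i-1}}^{t_i}1_J(r)f_rdr.$$
If $]t_{i-1},t_i]$ is disjoint from $J$, then $D_i=Y_i-Y_{i-1}$, so $\E_{t_{i-1}}(D_i)=0$. Otherwise $]t_{i-1},t_i]\subset J$, and $\xi^J$ is a function of $\Delta_1,\dots,\Delta_N$ in which $\Delta_i$ does not occur. By (\ref{cyl}), $Y_i$ is then a function of $\Delta_1,\dots,\Delta_{i-1}$ alone, so $Y_{i-1}=\E_{t_{i-1}}(Y_i)=Y_i$. In this case $\E_{t_{i-1}}(D_i)\geq0$ is the hypothesis on $f$. Since $\sum_iD_i=\xi^J-\E(\xi^J)-F^J$, the claim follows from (\ref{sum}).

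{\bf Step 3.} By (\ref{key}) and (\ref{close}),
\begin{eqnarray*}
\E(F)&\leq&\|F-\xi^J\|+\E(\xi^J)\ \leq\ \|F-\xi^J\|+\|\xi^J-F^J\|\\
&\leq&2\|F-\xi\|+2C_\xi\sqrt\lambda+\|F-F^J\|.
\end{eqnarray*}
Let $n\to\infty$, then $\lambda\to0$, and finally $\xi\to F$ in $L^1_G(\Omega_T)$. We obtain $\|f\|_{M^1_G}=\E(F)=0$. $\Box$

\medskip
The second lemma is a form of Corollary 3.11 of [Song19]. The idea of reducing such statements to a density of constant sign goes back to [PS15, Lemma 5.9].

\medskip
\noindent{\bf Lemma 3.2} Let $g,h\in M^1_G(0,T)$. If $\int_0^tg_rdr+\int_0^th_rd\qv{B}_r$ is a $G$-martingale, then $g+2G(h)\equiv0$.

{\bf Proof.} Take step processes $g',h'$, and put
$$f=g+2G(h),\qquad f'=g'+2G(h'),\qquad e=|g-g'|+\os^2|h-h'|.$$
Then $|f-f'|\leq e$. Fix $s<t$, and cut $]s,t]$ at the partition points of $g'$ and $h'$. On each resulting interval $]a,b]$, (b) and (e) give
$$\E_a\Big(\int_a^bg'_rdr+\int_a^bh'_rd\qv{B}_r\Big)=\int_a^bf'_rdr.$$
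With $g,h$ in place of $g',h'$, the left side is zero. Since $f'$ is constant in time on $]a,b]$, (a) and (d) yield
$$\int_a^b|f'_r|dr=\Big|\int_a^bf'_rdr\Big|\leq\E_a\Big(\int_a^be_rdr\Big).$$
The left side belongs to $L_{ip}(\Omega_a)$, so $\E_a[\int_a^b(e_r-|f'_r|)dr]\geq0$. By (\ref{sum}) and the inequality $e-|f'|\leq2e-|f|$,
$$\E_s\Big[\int_s^t(2e_r-|f_r|)dr\Big]\geq0.$$
Letting $g'\to g$ and $h'\to h$ in $M^1_G(0,T)$, we get $\E_s(-\int_s^t|f_r|dr)\geq0$. Now apply Lemma 3.1 to $|f|$. $\Box$

\medskip
\noindent{\bf Theorem 3.3} Let $h\in M^1_G(0,T)$, and let $A_t=\int_0^th_sds$ or $A_t=\int_0^th_sd\qv{B}_s$. If $A$ has stationary and independent increments w.r.t.\ the filtration, then $h\equiv c$ for a constant $c$. Thus $A_t=ct$ or $A_t=c\qv{B}_t$ respectively, and $c\geq0$ if $h\geq0$.

{\bf Proof.} Approximating $h$ by step processes shows that $\|A_t\|\to0$ as $t\downarrow0$. By Lemma 2.5, applied to $A$ and $-A$, there are constants $\overline\mu,\underline\mu$ such that $A_t-\overline\mu t$ and $\underline\mu t-A_t$ are $G$-martingales.

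In the first case Lemma 3.2 gives $h\equiv\overline\mu$. In the second case it gives $2G(h)\equiv\overline\mu$ and $2G(-h)\equiv-\underline\mu$. Since $2G(x)-2G(-x)=(\os^2+\us^2)x$, we conclude that
$$h\equiv\frac{\overline\mu+\underline\mu}{\os^2+\us^2}.\qquad\Box$$

\noindent{\bf Corollary 3.4} If $\us<\os$, there is no $h\in M^1_G(0,T)$ with $\qv{B}_t=\int_0^th_sds$ for all $t$.

{\bf Proof.} The process $\qv{B}$ has stationary and independent increments ([P10]). So Theorem 3.3 would give $\qv{B}_t=ct$, and (e) would give $\os^2=c=\us^2$. $\Box$

\medskip
\noindent{\bf Remark 3.5} The sets $J$ and Step 1 of Lemma 3.1 are taken from [Song19]. There, and in [Song26], $\lambda$ stays fixed. The change of volatility on $J$ must then be compensated exactly outside $J$, which is the purpose of the construction of controls. Here nothing is compensated. The error (\ref{close}) is uniform in $n$ and is never multiplied by the weight $1/\lambda$, so it disappears as $\lambda\to0$. $\Box$

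\section{Characterization of the $G$-Brownian motion}

We now derive Theorems 4.1 and 4.4 of [Song13]. As in that paper, we assume $0<\us<\os$.

A {\it generalized $G$-Brownian motion} is a process $X$ with stationary and independent increments such that $X_0=0$, $X_t\in L^3_G(\Omega_t)$, and $\E(|X_t|^3)=o(t)$ as $t\downarrow0$. It is a {\it $G$-Brownian motion} if also $\E(X_t)=\E(-X_t)=0$. In that case it is a symmetric $G$-martingale by (\ref{sii}).

For $Z\in M^2_G(0,T)$, the integral $M_t=\int_0^tZ_rdB_r$ is a symmetric $G$-martingale with $\qv{M}_t=\int_0^tZ_r^2d\qv{B}_r$, and It\^o's isometry reads
\begin{equation}\label{iso}
\E_s[(M_t-M_s)^2]=\E_s(\qv{M}_t-\qv{M}_s).
\end{equation}
We also use three published results.

(R1) ([Song11b, Corollary 5.2]) A symmetric $G$-martingale with $M_0=0$ and $M_T\in L^2_G(\Omega_T)$ equals $\int_0^tZ_rdB_r$ for some $Z\in M^2_G(0,T)$.

(R2) ([Song11a, Theorem 4.5]) A $G$-martingale with $X_0=0$ and $X_T\in L^\beta_G(\Omega_T)$, $\beta>2$, equals $\int_0^tZ_rdB_r+L_t$. Here $Z\in M^2_G(0,T)$, and $L$ is a continuous non-increasing $G$-martingale with $L_0=0$ and $L_T\in L^\alpha_G(\Omega_T)$ for $1\leq\alpha<\beta$.

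(R3) ([HJL19, Section 3]) $\E_s[\psi(U,V)]=\E_s[\psi(x,V)]_{x=U}$ for $\psi\in C_{b,Lip}$ and vectors $U,V$ with entries in $L^1_G(\Omega_s)$ and $L^1_G(\Omega_T)$ respectively.

Rule (R3) gives the converse of Lemma 2.5 i). Indeed, suppose that (\ref{sii}) holds for $\varphi\in C_{b,Lip}$. Stationarity follows by taking $\E$. For $U,V$ as in Definition 2.4 ii), remove the entries of $V$ one at a time, starting with the last, by (R3) and (\ref{sii}). This gives $\E_s[\psi(U,V)]=\E[\psi(x,V)]_{x=U}$, and hence independence.

\medskip
\noindent{\bf Theorem 4.1} Let $M$ be a symmetric $G$-martingale with $M_0=0$ and $M_T\in L^2_G(\Omega_T)$. The following are equivalent.

(i) $M$ is a $G$-Brownian motion.

(ii) $\qv{M}=c\qv{B}$ for a constant $c\geq0$.

(iii) $\qv{M}$ has stationary and independent increments.

(iv) $\E_s(\qv{M}_t-\qv{M}_s)$ is a deterministic function of $t-s$.

{\bf Proof.} Write $M_t=\int_0^tZ_rdB_r$ by (R1); then $Z^2\in M^1_G(0,T)$. Clearly (ii) implies (iii), and (iii) implies (iv) by (\ref{sii}). To pass from (i) to (iv), take $\varphi(x)=x^2\wedge N$ in (\ref{sii}), let $N\to\infty$, and use (\ref{iso}).

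Assume (iv). By Lemma 2.5 ii), $\qv{M}_t-\mu t$ is a $G$-martingale for some $\mu$. Lemma 3.2 gives $Z^2\equiv c:=\mu/\os^2$, which proves (ii).

It remains to deduce (i). This step is close to the L\'evy-type theorems of [XZ09] and [HJL19]; we give a direct argument modelled on the classical time change. For $\varphi\in C_{b,Lip}$ and $r\geq0$, put $u(r,x)=\E[\varphi(x+\sqrt{r/T}B_T)]$. This function is bounded, and Lipschitz in $(\sqrt r,x)$. The stability and symmetry of the $G$-normal distribution give
\begin{equation}\label{semi}
\E[u(r,x+y(B_b-B_a))]=u(r+y^2(b-a),x),\qquad y\in R,\ a<b.
\end{equation}
Fix $s<t$ and a step process $z$ with $z^2\leq c$, and set
$$U_b=u\Big(c(t-s)-\int_s^bz_r^2dr,\ \int_s^bz_rdB_r\Big),\qquad s\leq b\leq t.$$
Formula (\ref{cyl}) applies to $U_b$, because $u$ is a uniform limit of bounded Lipschitz functions. Together with (\ref{semi}) it gives $\E_a(U_b)=U_a$ whenever $]a,b]$ lies within one step of $z$. Hence $\E_s(U_t)=u(c(t-s),0)$.

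By truncating approximations of $Z$, we can let $z\to Z$ in $M^2_G(0,T)$ while keeping $z^2\leq c$. Then $U_t\to u(0,M_t-M_s)$ in $L^1_G(\Omega_T)$, and so
$$\E_s[\varphi(M_t-M_s)]=\E[\varphi(\sqrt cB_{t-s})].$$
Thus $M$ has stationary and independent increments. Truncation also gives $M_t\in L^3_G(\Omega_t)$ and $\E(|M_t|^3)=c^{3/2}\E(|B_t|^3)=O(t^{3/2})$. $\Box$

\medskip
\noindent{\bf Theorem 4.2} Every generalized $G$-Brownian motion with $\E(X_t)=0$ can be written as $X=M+L$, where $M$ is a $G$-Brownian motion and $L$ is a non-increasing $G$-martingale, starting from $0$, with stationary and independent increments.

{\bf Proof.} By (\ref{sii}), $X$ is a $G$-martingale. Let $X=M+L$ be its decomposition (R2). By the symmetry of $M$ and Lemma 2.5, there is $\kappa\geq0$ with
$$\E_s(L_s-L_t)=\E_s(X_s-X_t)=\kappa(t-s).$$
So $K_t:=-L_t-\kappa t$ is a $G$-martingale. In its decomposition (R2) the stochastic integral has finite variation, hence vanishes. Therefore $K$ is non-increasing, and $-\kappa(t-s)\leq L_t-L_s\leq0$.

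{\bf Step 1.} We treat $L$. Each $y\in I:=[-\kappa(t-s),0]$ equals $-\kappa(r-s)$ for some $r\in[s,t]$. Then $L_t-L_s-y=(L_t-L_r)-(K_r-K_s)$, so
$$\E_s(-|L_t-L_s-y|)\geq\E_s[(K_r-K_s)+(L_t-L_r)]=0.$$
Hence $\E_s[\varphi(L_t-L_s)]\geq\varphi(y)$ for every Lipschitz $\varphi$. Since $L_t-L_s\in I$, we get $\E_s[\varphi(L_t-L_s)]=\max_I\varphi$. Thus $L$ satisfies (\ref{sii}), and has stationary and independent increments.

{\bf Step 2.} We treat $M$. Cut $[s,t]$ into $n$ intervals $[a,b]$ of length $\delta=(t-s)/n$. On each of them,
$$|(M_b-M_a)^2-(X_b-X_a)^2|\leq2\kappa\delta|X_b-X_a|+\kappa^2\delta^2.$$
By (\ref{iso}), (\ref{sii}) and truncation, $\E_a(\qv{M}_b-\qv{M}_a)$ differs from $\E(X_\delta^2)$ by at most $2\kappa\delta\|X_\delta\|+\kappa^2\delta^2$. Successive conditioning gives
$$|\E_s(\qv{M}_t-\qv{M}_s)-n\E(X_\delta^2)|\leq(t-s)(2\kappa\|X_\delta\|+\kappa^2\delta).$$
The right side tends to $0$ as $n\to\infty$, and the constants $n\E(X_\delta^2)$ depend only on $n$ and $t-s$. So $M$ satisfies condition (iv) of Theorem 4.1. $\Box$

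\noindent{\small Statement numbers in the citations refer to the arXiv versions.}

\end{document}
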